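\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\title{\bf Existence of $C^\alpha$ solutions to integro-PDEs\\ with critical coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider second order Isaacs integro-PDEs with nondegenerate diffusion and measurable coefficients. The drift and the L\'evy measures may be unbounded in $x$. We require only that their size at scale $r$ be at most $\Lambda$ in $L^d$ mean on balls of radius $r$. We prove a weak Harnack inequality, a H\"older estimate with exponent $\exp(-C\Lambda^d)$, and solvability of the Dirichlet problem under an exterior density condition. The exponent is optimal up to the dimensional constant $C$, and $L^d$ cannot be replaced by weak $L^d$.
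\end{abstract}

\section{Introduction}

We study the Hamilton-Jacobi-Bellman-Isaacs integro-PDE
\begin{equation}\label{eq}
\I u(x):=\sup_{a\in\mathcal A}\inf_{b\in\mathcal B}\big\{-\tr a_{ab}(x)D^2u(x)-I_{ab}[x,u]+b_{ab}(x)\cdot Du(x)+c_{ab}(x)u(x)+f_{ab}(x)\big\}=0
\end{equation}
in a bounded open set $\Omega\subset\R^d$. The nonlocal terms are
\[
I_{ab}[x,u]:=\int\big[u(x+z)-u(x)-\mathbf 1_{B_1}(z)Du(x)\cdot z\big]\mu_{ab}(x,dz),
\]
where each $\mu_{ab}(x,\cdot)$ is a L\'evy measure on $\R^d\setminus\{0\}$. The diffusion is nondegenerate, and we normalize it so that $a_{ab}\ge I$. If the compensator is cut off at radius $r\le1$, the drift becomes
\[
b^r_{ab}(x):=b_{ab}(x)+\int_{r\le|z|<1}z\,\mu_{ab}(x,dz).
\]
We assume that there are $\Lambda\ge1$ and, for $0<r\le1$, measurable functions $m_r:\Omega\to[0,\infty)$ such that
\begin{gather}
\tr a_{ab}(x)+r|b^r_{ab}(x)|+r^2|c_{ab}(x)|+\int\min\{|z|^2,r^2\}\,\mu_{ab}(x,dz)\le m_r(x),\label{size}\\
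r^{-d}\int_{\Omega\cap B_r(y)}m_r^d\,dx\le\Lambda^d\qquad\text{for all }y\in\R^d.\label{mean}
\end{gather}
We also assume that $|f_{ab}|\le f$ for a finite function $f\in L^d(\Omega)$, and that $\I\varphi$ is measurable for $\varphi\in C_b(\R^d)\cap C^2(\Omega)$. The last property holds for Borel coefficients and countable index sets, and for the equations of \cite{Mou}. Together these assumptions will be called (H).

Mou \cite{Mou} proved an interior H\"older estimate for \eqref{eq} and, under a uniform exterior ball condition, solved the Dirichlet problem. In that work the coefficients are uniformly continuous, $a_{ab}$ and $b_{ab}$ are bounded, and $\mu_{ab}(x,dz)\le K(z)dz$ for one kernel $K$ with $\int\min\{|z|^2,1\}K<\infty$. The proof uses the maximum principle of \cite{MS}, and higher regularity in the same setting is obtained in \cite{MZ}. For linear operators with measurable coefficients, Chen and Meng \cite{CM} recently proved H\"older estimates without a dominating kernel; see also the earlier paper \cite{Fo}. They assume that $b$ and $\int\min\{|z|^2,1\}\mu(x,dz)$ are bounded and that $\int_{B_\delta}|z|^2\mu(x,dz)\to0$ uniformly in $x$ as $\delta\to0$. For differential equations, Safonov \cite{Saf} extended the Krylov-Safonov theorem \cite{KS} to drifts in $L^d$; see also \cite{Kr}.

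The coefficients in all these results satisfy \eqref{size}--\eqref{mean}. Indeed $r|b^r_{ab}|\le r|b_{ab}|+\int_{B_1}|z|^2\mu_{ab}$, so it is enough that $a_{ab}$ and $\int\min\{|z|^2,1\}\mu_{ab}$ be bounded and that $b_{ab},c_{ab}$ be dominated by a function in $L^d$. Condition \eqref{mean} also allows jumps of every length to have unbounded intensity. It is invariant under scaling and involves no smallness.

In Section 3 we prove a weak Harnack inequality. The barrier argument of \cite{Mou} is not available, since the operator applied to a barrier is neither bounded nor small in $L^d$. We instead slide paraboloids with openings $2^k$, $k\ge0$. Suppose that a point is first touched with opening $2^j$. For the opening $2^k$, the Jacobian of the map from contact points to vertices then exceeds $1$ by at most $C2^{j-k}m_r^d$ at that point. These errors are summable in $k$, and their sum bounds the mean oscillation of $\log u$.

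Sliding paraboloids go back to Cabr\'e \cite{Ca} and Savin \cite{Sav}. Mooney used dyadic ranges of slopes to treat $L^d$ drifts \cite{Mo1}, and dyadic openings to avoid covering arguments \cite{Mo2}. For differential equations with ellipticity ratio in $L^p$, related measure estimates appear in \cite{AS}, and logarithmic estimates in \cite{Bo,KL}. The passage from $\log u$ to a small power of $u$ is Moser's \cite{Mos}.

The H\"older estimate is proved in Section 4. It holds for viscosity solutions, with no continuity assumption on the coefficients, and for the larger class of generalized solutions of Definition \ref{def:sol}. Throughout, $C$ and $c$ are positive constants depending only on $d$.

\begin{theorem}\label{main1}
Assume {\rm(H)}, and let $\alpha=\exp(-C\Lambda^d)$. Every bounded viscosity or generalized solution $u$ of \eqref{eq} belongs to $C^\alpha_{\rm loc}(\Omega)$. If $B_1\subset\Omega$, then
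\[
\|u\|_{C^\alpha(\bar B_{1/2})}\le e^{C\Lambda^d}\big(\|u\|_{L^\infty(\R^d)}+\|f\|_{L^d(B_1)}\big).
\]
\end{theorem}

In Section 5 we solve the Dirichlet problem. The exterior ball condition is weakened to
\begin{equation}\label{dens}
|B_r(y)\setminus\Omega|\ge\theta|B_r|\qquad\text{for all }y\in\partial\Omega,\ 0<r\le1,
\end{equation}
where $\theta>0$. Every bounded Lipschitz domain has this property.

\begin{theorem}\label{main2}
Assume {\rm(H)}, \eqref{dens} and $c_{ab}\ge0$, and let $g\in C_b(\R^d)$. Then \eqref{eq} has a generalized solution $u\in C_b(\R^d)\cap C^\alpha_{\rm loc}(\Omega)$ with $u=g$ in $\Omega^c$. Moreover:
\begin{itemize}
\item[(i)] $u$ is twice differentiable, and $\I u=0$, almost everywhere in $\Omega$;
\item[(ii)] if $g\in C^\beta(\R^d)$ with $0<\beta\le\exp(-C\Lambda^d/\theta)$, then $u\in C^\beta(\R^d)$;
\item[(iii)] if $m_1$ is locally bounded and $\I\varphi$ is continuous for every test function $\varphi$, as in \cite{Mou}, then $u$ is a viscosity solution.
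\end{itemize}
\end{theorem}

Section 6 shows that both the exponent and the hypothesis in Theorem \ref{main1} are sharp, even when the local part is the Laplacian.

\begin{theorem}\label{main3}
Consider linear equations $\Delta u+I[x,u]=0$ in a ball.
\begin{itemize}
\item[(i)] For every $\Lambda\ge C$ there is such an equation satisfying {\rm(H)} with a bounded viscosity solution that is not in $C^\beta_{\rm loc}$ for $\beta=\exp(-c\Lambda^d)$.
\item[(ii)] There is such an equation satisfying \eqref{size} and $|\{m_r>t\}\cap B_r(y)|\le Cr^dt^{-d}$ for all $t,y,r$, with a bounded continuous viscosity solution that is not in $C^\beta_{\rm loc}$ for any $\beta>0$.
\end{itemize}
\end{theorem}

In particular, the $L^d$ mean in \eqref{mean} cannot be replaced by an $L^p$ mean for any fixed $p<d$. For kernels of a given order we obtain the exact range of integrability.

\begin{corollary}\label{main4}
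Let $d\ge2$, $0<\sigma<2$ and $1\le p\le\infty$. Consider \eqref{eq} in $B_1$ with $I\le a_{ab}\le\Lambda_0I$, $b_{ab}=0$, $c_{ab}=f_{ab}=0$, and symmetric measures
\[
\mu_{ab}(x,dz)\le W(x)|z|^{-d-\sigma}dz,\qquad\|W\|_{L^p(B_1)}\le\Lambda_0 .
\]
For every $\Lambda_0$ there is an estimate $\|u\|_{C^\beta(\bar B_{1/2})}\le C'\|u\|_{L^\infty(\R^d)}$, with $\beta>0$ and $C'$ depending only on $d,\sigma,p,\Lambda_0$, if and only if $p\ge\max\{d,\ d/(2-\sigma)\}$.
\end{corollary}

We make no claim of uniqueness, which fails already for linear differential equations with measurable coefficients \cite{Na}. Nor do we decide whether the power $d$ in \eqref{mean} can be lowered by an amount depending on $\Lambda$.

The notions of solution are introduced in Section 2. Two lemmas about contact sets, stated in Sections 2 and 3, are proved in the Appendix.

\section{Notation and definitions}

We write $B_r(x)$ for open balls and $Q_r(x)=x+(-r,r)^d$, omitting $x$ when it is $0$. Constants $C'$ may depend on more than $d$. A function is twice differentiable at $x$ if it has a second order Taylor expansion there. If it is also bounded and Borel, then \eqref{eq} defines $\I u(x)$.

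The space $\T$ of test functions consists of the functions in $C^2(\R^d)$ that are constant outside a compact set. We put
\[
\|\varphi\|_r:=r^{-2}\sup|\varphi|+\sup|D^2\varphi|,\qquad\text{so that }|D\varphi|\le r\|\varphi\|_r .
\]
The space $(\T,\|\cdot\|_1)$ is separable, and translations act continuously on it. We fix a smooth $\chi$ with $\mathbf 1_{B_{1/2}}\le\chi\le\mathbf 1_{B_1}$, and a function $q\in\T$ with $q(z)=|z|^2$ in $B_9$ and $q\ge81$ elsewhere. We set $\ell(z)=z\chi(z/2)$.

Only the following properties of $\I$ are needed for the estimates. They are a quantitative form of the structure studied in \cite{GS}.

\begin{definition}
Let $\I$ map $\T$ to measurable functions $\Omega\to\R$, with $\I0\in L^d(\Omega)$. We call $\I$ \emph{elliptic} (with constant $\Lambda$) if, for $\varphi,\psi\in\T$ and $x\in\Omega$,
\begin{itemize}
\item[(E1)] $\I\varphi(x)\le\I\psi(x)-\Delta(\varphi-\psi)(x)$ whenever $\varphi\ge\psi$ in $\R^d$ and $\varphi(x)=\psi(x)$;
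\item[(E2)] $|\I\varphi(x)-\I\psi(x)|\le2m_r(x)\|\varphi-\psi\|_r$ for $0<r\le1$, where the $m_r$ are finite and satisfy \eqref{mean}.
\end{itemize}
We call $\I$ \emph{proper} if $\I(\varphi+k)\ge\I\varphi$ for all constants $k\ge0$.
\end{definition}

Under (H) the operator \eqref{eq} is elliptic. If $w=\varphi-\psi\ge0$ vanishes at $x$, then $Dw(x)=0$, $\tr a_{ab}D^2w(x)\ge\Delta w(x)$ and $I_{ab}[x,w]\ge0$, which gives (E1). For (E2), cut off the compensator at radius $r$ and use Taylor's formula for $|z|<r$. The operator is proper if $c_{ab}\ge0$.

If $\I$ is elliptic, then so are $\I(\cdot+\psi)$, for $\psi\in\T$, and $\hat\I\varphi:=-\I(-\varphi)$, with the same $m_r$. For $r>1$, (E2) holds with $m_r:=r^2m_1$.

We say that $\varphi$ touches $u$ from below at $x$ if $\varphi\le u$ in $\R^d$ and $\varphi(x)=u(x)$.

\begin{definition}\label{def:sol}
Let $u$ be bounded in $\R^d$ and lower semicontinuous in $\Omega$. A point $x\in\Omega$ is \emph{good} if $\I\varphi(x)\ge0$ for every $\varphi\in\T$ touching $u$ from below at $x$. We call $u$ a \emph{viscosity supersolution} if every point is good. We call $u$ a \emph{generalized supersolution} if almost every point is good and
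\begin{itemize}
\item[(N)] for every $\varphi\in C^2(\R^d)$ and every null set $Z\subset\Omega$, the set of $p\in\R^d$ such that $u(x)-\varphi(x)-p\cdot x$ has a local minimum in $Z$ is null.
\end{itemize}
A function $u$ is a subsolution if $-u$ is a supersolution for $\hat\I$. A solution is a function that is both.
\end{definition}

Condition (N) is the absolute continuity of the normal mapping that underlies Aleksandrov's maximum principle. It holds, for instance, in $W^{2,d}_{\rm loc}$. We use it in place of the $W^{2,d}$ test functions of \cite{CCKS}, which $\I$ need not map into $L^d$.

\begin{lemma}\label{lem:notions}
Let $\I$ be elliptic. Every viscosity supersolution is a generalized supersolution. The converse holds if $m_1$ is locally bounded and $\I\varphi$ is continuous for all $\varphi\in\T$.
\end{lemma}

Under the assumptions of \cite{Mou}, our viscosity solutions are those considered there. Indeed, a bounded $C^2$ test function can be cut off outside $B_R$, with an error controlled by the tail of $K$. From now on $\I$ is elliptic, and ``supersolution'', ``subsolution'' and ``solution'' have the generalized meaning unless we say otherwise.

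\section{A weak Harnack inequality}

We start from an estimate of Aleksandrov type, proved in the Appendix.

\begin{lemma}\label{lem:contact}
Let $u$ be a supersolution in $\Omega$ that is lower semicontinuous on a closed ball $\bar B$, not necessarily contained in $\Omega$. Let $\varphi\in C^2(\R^d)$, and let $\Gamma$ be the supremum of the affine functions lying below $u-\varphi$ on $\bar B$. Let $E\subset B\cap\Omega$ be Borel and $J\ge0$ measurable. Suppose that for every $x\in E$ some $\psi\in\T$ touches $u$ from below at $x$ and satisfies
\[
\psi-\varphi\le\Gamma\ \text{ near }x,\qquad D^2(\psi-\varphi)(x)+\I\psi(x)\,I\le J(x)I .
\]
Then $\int_{\partial\Gamma(E)}\zeta\,dp\le\int_E\zeta(D\Gamma)J^d\,dx$ for every Borel function $\zeta\ge0$.
\end{lemma}

The next lemma is the main step. It uses (E2) at one scale only.

\begin{lemma}\label{lem:log}
Let $\rho>0$ and $0<h\le\infty$. Let $u\ge0$ be a supersolution in $\Omega$ that is lower semicontinuous in $B_{8\rho}(x_0)$, with $u\ge h$ in $B_{8\rho}(x_0)\setminus\Omega$. If
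\[
\delta>\inf_{B_\rho(x_0)}u+\rho\|\I0\|_{L^d(\Omega\cap B_{8\rho}(x_0))},
\]
then
\begin{equation}\label{log}
\fint_{B_\rho(x_0)}\log\Big(1+\frac{\min\{u,h\}}{\delta}\Big)\le C\Big(1+\rho^{-d}\int_{\Omega\cap B_{8\rho}(x_0)}m_\rho^d\Big).
\end{equation}
If $h=\infty$, a concave paraboloid touches $u$ from below at almost every point of $B_\rho(x_0)$.
\end{lemma}

\begin{proof}
The function $u(x_0+\rho\,\cdot)/\delta$ is a supersolution for the operator
\[
\varphi\mapsto\rho^2\delta^{-1}\,\I\big[\delta\varphi((\cdot-x_0)/\rho)\big](x_0+\rho\,\cdot),
\]
which satisfies (E1), and (E2) at scale $1$ with $m_\rho(x_0+\rho\,\cdot)$. So we may take $x_0=0$ and $\rho=\delta=1$. Then $u(x_*)\le1$ for some $x_*\in B_1$, and $\|\I0\|_{L^d(\Omega\cap B_8)}\le1$.

Let $k\ge0$ be an integer, $t=2^k$ and $y\in\bar B_2$. The function $u(x)+\frac t2|x-y|^2$ is at most $6t$ at $x_*$ and at least $8t$ where $|x-y|\ge4$. Hence it attains its infimum over $\R^d$, and every minimizer satisfies $|x-y|<4$ and $u(x)\le6t$. Let $A_k\subset B_6$ be the compact set of all minimizers, as $y$ ranges over $\bar B_2$. Let $n\le\infty$ be the number of $k\ge0$ with $6\cdot2^k<h$, and set
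\[
\nu(x):=\min\big\{n,\ \inf\{k:x\in A_k\}\big\}.
\]
Then $A_k\subset\Omega$ for $k<n$, and
\begin{equation}\label{unu}
\min\{u,h\}\le6\cdot2^{\nu}.
\end{equation}

Fix $k<n$. We apply Lemma \ref{lem:contact} with $B=B_7$, $E=A_k$ and $\varphi=-\frac t2|x|^2$, where $t=2^k$. By construction $\partial\Gamma(A_k)\supset t\bar B_2$. Given $x\in A_k$, put $s=2^{\nu(x)}\le t$, and let $y'\in\bar B_2$ be a vertex for which $x\in A_{\nu(x)}$. Consider
\[
\psi:=u(x)+\tfrac s2|x-y'|^2-\tfrac s2q(\cdot-y').
\]
It touches $u$ from below at $x$: in $B_9(y')$ this is the minimality of $x$, and elsewhere $\psi<0\le u$. On $\bar B_7$ the function $\psi-\varphi$ has Hessian $(t-s)I\ge0$, so it lies below $\Gamma$. Since $\|\psi\|_1\le Cs$, (E2) gives
\[
\I\psi(x)\le sG(x),\qquad G:=1+|\I0|+Cm_1 .
\]
Thus we may take $J=t(1+2^{\nu-k}G)$. If $\Gamma$ is differentiable at $x$, then $D\Gamma(x)=tx+s(y'-x)$, and so
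\[
|t^{-1}D\Gamma(x)-x|\le4\cdot2^{\nu(x)-k}.
\]
Let $\zeta(y)=\min\{1,(2-|y|)^+\}$, which is $1$-Lipschitz. Lemma \ref{lem:contact}, applied to $\zeta(p/t)$, yields
\[
\int_{\R^d}\zeta\le\int_{A_k}\big(\zeta+4\cdot2^{\nu-k}\big)\big(1+2^{\nu-k}G\big)^d\le\int_{A_k}\zeta+C\int_{A_k}2^{\nu-k}G^d ,
\]
where we used $2^{\nu-k}\le1\le G$ on $A_k$. The first term on the right has coefficient one, so we can subtract it. As $\zeta=1$ in $B_1$, we get
\[
|B_1\cap\{\nu>k\}|\le|B_1\setminus A_k|\le C\int_{\Omega\cap B_6\cap\{\nu\le k\}}2^{\nu-k}G^d .
\]
Summing over $0\le k<n$ gives $\int_{B_1}\nu\le2C\int_{\Omega\cap B_6}G^d$. Together with \eqref{unu}, this proves \eqref{log}. If $h=\infty$, then $n=\infty$, and the finiteness of $\nu$ almost everywhere is the last assertion.
\end{proof}

For $\rho\le1$, the right side of \eqref{log} is at most $C\Lambda^d$, by \eqref{mean} and a covering of $B_{8\rho}$. This has the following immediate consequence.

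\begin{corollary}\label{cor:growth}
In Lemma \ref{lem:log}, suppose that $\rho\le1$ and $|\{u\ge h\}\cap B_\rho(x_0)|\ge\theta|B_\rho|$. Then
\[
\inf_{B_\rho(x_0)}u+\rho\|\I0\|_{L^d(\Omega\cap B_{8\rho}(x_0))}\ge e^{-C\Lambda^d/\theta}h .
\]
\end{corollary}

\begin{theorem}\label{thm:wh}
Let $u\ge0$ in $\R^d$ be a supersolution in $\Omega=B_{8\sqrt d\,r}$, where $\sqrt d\,r\le1$. Then, with $\eps=c\Lambda^{-d}$,
\[
\Big(\fint_{Q_r}u^\eps\Big)^{1/\eps}\le e^{C\Lambda^d}\Big(\inf_{Q_r}u+r\|\I0\|_{L^d(\Omega)}\Big).
\]
\end{theorem}

\begin{proof}
Let $F>\sqrt d\,r\|\I0\|_{L^d(\Omega)}$ and $w=\log(u+F)$. For a cube $Q=Q_s(y)\subset Q_r$, apply Lemma \ref{lem:log} in $B_{\sqrt d\,s}(y)$ with $h=\infty$ and $\delta=\inf_Qu+F$. This gives $\fint_Q(w-\inf_Qw)\le C\Lambda^d$. Hence the BMO seminorm of $w$ on $Q_r$ is at most $C\Lambda^d$, and the mean $\bar w$ of $w$ on $Q_r$ is at most $\inf_{Q_r}w+C\Lambda^d$. The John-Nirenberg inequality \cite{JN} gives $\fint_{Q_r}e^{\eps|w-\bar w|}\le C$. The claim follows on letting $F$ decrease to $\sqrt d\,r\|\I0\|_{L^d(\Omega)}$.
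\end{proof}

\begin{corollary}\label{cor:max}
If $\I$ is proper and $u\in C_b(\R^d)$ is a solution in $\Omega$, then
\[
\sup|u|\le\sup_{\Omega^c}|u|+C'\|\I0\|_{L^d(\Omega)},\qquad C'=C'(d,\Lambda,\diam\Omega).
\]
\end{corollary}

\begin{proof}
Let $M=\sup u$, and suppose that $h:=M-\sup_{\Omega^c}|u|>0$. Then $M=u(x_0)$ for some $x_0\in\Omega$. By properness, $M-u\ge0$ is a supersolution for $\hat\I$. It vanishes at $x_0$ and is at least $h$ on $\Omega^c$, which fills at least half of $B_\rho(x_0)$ for $\rho=2\diam\Omega$. So \eqref{log} gives $h\le C'\|\I0\|_{L^d(\Omega)}$. The same argument applies to $-u$.
\end{proof}

\begin{corollary}\label{cor:diff}
Every solution is twice differentiable almost everywhere in $\Omega$.
\end{corollary}

\begin{proof}
Let $P_t^-$ be the supremum of the paraboloids with Hessian $-tI$ lying below $u$ in $\R^d$. Let $P_t^+$ be the infimum of those with Hessian $tI$ lying above $u$. These functions are semiconvex and semiconcave respectively, hence twice differentiable almost everywhere. By Lemma \ref{lem:log}, applied to $\sup|u|\pm u$, almost every point of $\Omega$ lies in $\{P_t^-=P_t^+\}$ for some integer $t$. At a density point of this set where both functions are twice differentiable, their Taylor polynomials agree. Since $P_t^-\le u\le P_t^+$, the function $u$ has the same expansion.
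\end{proof}

\section{H\"older estimates}

We follow the oscillation scheme of \cite{Si,CS,Mou}. The values of the solution on larger balls are removed by subtracting a sum of bump functions, each of which is estimated by (E2) at its own scale. Given $x_0\in\R^d$, $0<R\le1$, $M>0$ and $0<\alpha\le1/7$, we write
\[
r_k=2^{-7k}R,\qquad B^k=B_{r_k}(x_0),\qquad\omega_k=2^{-7\alpha k}M .
\]

\begin{lemma}\label{lem:step}
Let $k\ge0$, and let $v\ge-U$ be a supersolution in $\Omega$ that is lower semicontinuous in $B^k$. Let $l_0\le\dots\le l_k$ satisfy $|l_0|\le U$ and
\[
v\ge l_j\ \text{ in }B^j\quad(0\le j\le k),\qquad l_j-l_{j-1}\le\omega_{j-1}-\omega_{k+1}\quad(1\le j\le k).
\]
Let $r_{k+1}\le\rho\le r_k/8$ and $h>0$. Suppose that $v\ge l_k+h$ in $B_{8\rho}(x_0)\setminus\Omega$, and also on a subset of $B_\rho(x_0)$ of measure at least $\theta|B_\rho|$. Then
\[
\inf_{B^{k+1}}v\ge l_k+\kappa h-\mathcal E\omega_k,
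\]
where $\kappa=e^{-C\Lambda^d/\theta}$ and $\mathcal E=C\Lambda\alpha+\big(C\Lambda U+R\|\I0\|_{L^d(\Omega\cap B^0)}\big)/M$.
\end{lemma}

\begin{proof}
Let $\chi_j=\chi((\cdot-x_0)/r_j)$ and
\[
\psi=-U+(l_0+U)\chi_0+\sum_{j=1}^k(l_j-l_{j-1})\chi_j .
\]
Then $\psi\le\min\{v,l_k\}$ in $\R^d$, and $\psi=l_k$ in $B_{r_k/2}(x_0)$. Adding the terms one at a time and using (E2), we find
\[
|\I\psi|\le|\I0|+CUr_0^{-2}m_{r_0}+C\sum_{j=1}^k(l_j-l_{j-1})r_j^{-2}m_{r_j}.
\]
By \eqref{mean}, $\|m_{r_j}\|_{L^d(\Omega\cap B^k)}\le\Lambda r_j$. Therefore
\[
r_k\|\I\psi\|_{L^d(\Omega\cap B^k)}\le2^{-7k}\big(R\|\I0\|_{L^d(\Omega\cap B^0)}+C\Lambda U\big)+C\Lambda\omega_{k+1}\sum_{i\ge0}\big(2^{7\alpha(i+2)}-1\big)2^{-7i}.
\]
The series is at most $C\alpha$, and $2^{-7k}\le\omega_k/M$. So the right side is at most $\mathcal E\omega_k$. Now apply Corollary \ref{cor:growth} to $v-\psi$ and the operator $\I(\cdot+\psi)$.
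\end{proof}

As in \cite{Mou}, we state the interior estimate in a form suited to Perron's method. The choice $\F=\{u\}$ gives Theorem \ref{main1}.

\begin{theorem}\label{thm:int}
Let $u$ be a supersolution in $\Omega$ that is the pointwise supremum in $\R^d$ of a family $\F$ of subsolutions. If $B_R(x_0)\subset\Omega$ and $0<r\le R\le1$, then, with $\alpha=\exp(-C\Lambda^d)$,
\[
\osc_{B_r(x_0)}u\le e^{C\Lambda^d}\Big(\frac rR\Big)^\alpha\big(\sup|u|+R\|\I0\|_{L^d(B_R(x_0))}\big).
\]
\end{theorem}

\begin{proof}
Let $U=\sup|u|>0$, and let $\kappa$ correspond to $\theta=1/2$. Take
\begin{equation}\label{choice}
\alpha\le c\kappa/\Lambda,\qquad M\ge C\kappa^{-1}\big(\Lambda U+R\|\I0\|_{L^d(\Omega\cap B^0)}\big),
\end{equation}
so that $\mathcal E\le\kappa/8$, $2^{-7\alpha}\ge1-\kappa/8$ and $M\ge2U$. Put $l_j=\inf_{B^j}u$, $L_j=\sup_{B^j}u$ and $o_j=L_j-l_j$. It suffices to prove $o_j\le\omega_j$ for all $j$. This is clear for $j=0$. Assume it for $j\le k$.

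We may suppose that $o_k>\omega_{k+1}$, since otherwise $o_{k+1}\le\omega_{k+1}$. For $1\le j\le k$, both $l_j-l_{j-1}$ and $L_{j-1}-L_j$ are then at most $o_{j-1}-o_j\le\omega_{j-1}-\omega_{k+1}$. Let $h=o_k/4$ and $\rho=r_{k+1}$.

Case 1: $u\ge l_k+h$ on at least half of $B^{k+1}$. Lemma \ref{lem:step} gives $l_{k+1}\ge l_k+\kappa h-\kappa\omega_k/8$.

Case 2: $u\le L_k-h$ on at least half of $B^{k+1}$. For each $v\in\F$ we have $v\le u$, so Lemma \ref{lem:step} applies to $-v$, the operator $\hat\I$ and the numbers $-L_j$. Taking the supremum over $\F$ gives $L_{k+1}\le L_k-\kappa h+\kappa\omega_k/8$.

In either case $o_{k+1}\le(1-\kappa/4)o_k+\kappa\omega_k/8\le(1-\kappa/8)\omega_k\le\omega_{k+1}$.
\end{proof}

\begin{remark}
The proof uses \eqref{mean} only for $r\le R$. In the setting of \cite{Mou}, the contributions of $K$, $b_{ab}$ and $c_{ab}$ to \eqref{mean} tend to $0$ with $r$. The H\"older exponent there can therefore be chosen to depend only on $d$ and the ellipticity ratio of the $a_{ab}$.
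\end{remark}

\begin{theorem}\label{thm:glob}
Assume \eqref{dens}, and let $0<\beta\le\exp(-C\Lambda^d/\theta)$. Let $u\in C_b(\R^d)$ be a solution in $\Omega$ such that $|u(x)-u(y)|\le\eps+A|x-y|^\beta$ for $x,y\in\Omega^c$, where $\eps,A\ge0$. Then
\[
|u(x)-u(y)|\le8\eps+e^{C\Lambda^d/\theta}\big(A+\sup|u|+\|\I0\|_{L^d(\Omega)}\big)|x-y|^\beta\qquad\text{for all }x,y\in\R^d.
\]
\end{theorem}

\begin{proof}
Let $x_0\in\bar\Omega$, $R=1$ and $\alpha=\beta$, and let $\kappa$ correspond to $2^{-d}\theta$. Choose $M\ge64A$ satisfying \eqref{choice}. We show that the preceding induction step works whenever $\omega_{k+1}\ge4\eps$. Again we may suppose that $o_k>\omega_{k+1}$.

If $B_{r_k/16}(x_0)\subset\Omega$, the step is unchanged, because $8r_{k+1}=r_k/16$. Otherwise this ball contains a point of $\partial\Omega$. By \eqref{dens}, the set $\Omega^c$ then fills a fraction at least $2^{-d}\theta$ of $B_\rho(x_0)$, where $\rho=r_k/8$. Moreover
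\[
\osc_{B^k\setminus\Omega}u\le\eps+A(2r_k)^\beta\le\omega_{k+1}/2<o_k/2 .
\]
So either $u\ge l_k+o_k/4$ throughout $B^k\setminus\Omega$, or $u\le L_k-o_k/4$ throughout this set. Lemma \ref{lem:step}, applied to $u$ or $-u$ with this $\rho$, gives $o_{k+1}\le\omega_{k+1}$ as before.

Since $\omega_k\le2\omega_{k+1}$, it follows that $o_k\le\max\{\omega_k,8\eps\}$ for every $k$. This proves the estimate when one of the two points lies in $\bar\Omega$ and $|x-y|<1$. The other cases are trivial.
\end{proof}

\section{Existence of a solution}

We regularize the operator in $x$, solve the regularized problems by Perron's method, and pass to the limit. A similar approximation is used for differential equations in \cite{CKLS}. We first show that generalized supersolutions are stable.

\begin{lemma}\label{lem:stab}
Let $\I_n$ and $\I$ be elliptic. Suppose that the functions $m_1^n$ in {\rm(E2)} for $\I_n$ converge in $L^d_{\rm loc}(\Omega)$, and that $\I_n\varphi\to\I\varphi$ in $L^d_{\rm loc}(\Omega)$ for each $\varphi\in\T$. If $u_n\in C_b(\R^d)$ are supersolutions for $\I_n$ and $u_n\to u$ uniformly in $\R^d$, then $u$ is a supersolution for $\I$.
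\end{lemma}

\begin{proof}
Write $\bar m=\lim m_1^n$. To prove (N), fix $\varphi\in C^2(\R^d)$, a closed ball $\bar B_s(y)\subset\Omega$ and an open set $O\subset B_{s/2}(y)$. Let $S_n$ be the set of $p$ such that $u_n-\varphi-p\cdot x$ attains its minimum over $\bar B_s(y)$ in $O$. Define $S$ in the same way for $u$.

The sets $S_n$ are bounded uniformly in $n$ and $O$, since the $u_n$ are uniformly bounded. For $p\in S_n$, let $\gamma$ be the minimum value, and let $\tilde\chi=\chi((\cdot-y)/s)$. The function
\begin{equation}\label{cut}
\psi=\tilde\chi\,(\varphi+p\cdot x+\gamma)-(1-\tilde\chi)\sup|u_n|
\end{equation}
touches $u_n$ from below at the minimum points in $O$, and $\|\psi\|_1\le C'$. Lemma \ref{lem:contact} gives $|S_n|\le C'\int_O(m_1^n+|\I_n0|)^d$, with $C'$ independent of $n$ and $O$.

For almost every $p$, the minimum point of $u-\varphi-p\cdot x$ on $\bar B_s(y)$ is unique, because the Legendre transform is differentiable almost everywhere. If such a $p$ lies in $S$, then it lies in $S_n$ for all large $n$. Fatou's lemma gives $|S|\le C'\int_O(\bar m+|\I0|)^d$. A null subset of $B_{s/2}(y)$ is contained in open sets $O$ of arbitrarily small measure. Using countably many balls, we obtain (N).

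Next, let $x_0$ be a Lebesgue point, in the $L^d$ sense, of $\bar m$, of $m_1$, and of $\I\varphi$ for all $\varphi$ in a countable dense subset of $\T$. By (E2) it is such a point of $\I\varphi$ for every $\varphi\in\T$. We claim that $x_0$ is good. Take $x_0=0$, let $\varphi$ touch $u$ from below at $0$, and put $\phi=\varphi-\eps q$.

For small $s$ and $|p|\le\eps s/4$, the function $u-\phi-p\cdot\ell$ vanishes at $0$. It is at least $-\eps s^2/64$ everywhere and at least $3\eps s^2/4$ outside $B_s$. So for large $n$, uniformly in $p$, the infimum $\gamma$ of $u_n-\phi-p\cdot\ell$ is attained in $B_s$, and $|\gamma|\le\eps s^2$. At the minimum points, $\psi=\phi+p\cdot\ell+\gamma$ touches $u_n$ from below. Also $\|\psi-\phi\|_1\le C\eps s$, and $\psi-\phi$ is affine in $B_s$. Lemma \ref{lem:contact} yields
\[
|B_{\eps s/4}|\le\int_{B_s}\big[(\I_n\phi+C\eps s\,m_1^n)^+\big]^d .
\]
Let $n\to\infty$, divide by $|B_s|$, and let $s\to0$. We get $\I\phi(0)\ge\eps/4$. Letting $\eps\to0$ gives $\I\varphi(0)\ge0$.
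\end{proof}

The next proof uses Perron's method without a comparison principle, as in \cite{Ko,Mou17,Mou}.

\begin{theorem}\label{thm:perron}
Assume \eqref{dens}, and let $g\in C_c(\R^d)$. Let $\I$ be proper and elliptic, with $m_1$ and $\I0$ bounded. Suppose that $\I\varphi$ is continuous for each $\varphi\in\T$, and that $\I=-\Delta$ outside a compact set $S\subset\Omega$. Then there is a solution $u\in C_b(\R^d)$ with $u=g$ in $\Omega^c$.
\end{theorem}

\begin{proof}
We first construct barriers. Take $\phi\in\T$ with $\phi=x_1+{\rm const}\ge0$ in $\Omega$. Let $\Phi=K_0-e^{T\phi}$, where $K_0$ is so large that $\Phi\ge\sup|g|$. Given $x\in\Omega$, put $\psi=-Te^{T\phi(x)}(\phi-\phi(x))$. By convexity $\Phi(x)+\psi\ge\Phi$, with equality at $x$. From (E1), properness and (E2),
\[
\I\Phi(x)\ge\I\psi(x)+T^2e^{T\phi(x)}\ge(T^2-C'T)e^{T\phi(x)}-\sup|\I0|\ge0
\]
for large $T$. In the same way $\I(-\Phi)\le0$.

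By \eqref{dens} and Wiener's criterion, every boundary point is regular for the Laplacian \cite[Section 2.9]{GT}. So there are $g_1,\tau\in C_b(\R^d)$ with $\Delta g_1=0$ and $-\Delta\tau=1$ in $\Omega$, and with $g_1=g$ and $\tau=0$ in $\Omega^c$. Choose $K_1>0$ such that $K_1\tau>\Phi+|g_1|$ on $S$, and set
\[
\overline u=\min\{\Phi,\ g_1+K_1\tau\},\qquad\underline u=\max\{-\Phi,\ g_1-K_1\tau\}.
\]
These functions equal $\pm\Phi$ on $S$, and $\I=-\Delta$ off $S$. They are therefore a viscosity supersolution and a viscosity subsolution respectively. They are continuous, equal $g$ in $\Omega^c$, and satisfy $\underline u\le g_1\le\overline u$.

Let $\F$ be the family of continuous viscosity subsolutions $v$ with $\underline u\le v\le\overline u$, and let $u=\sup_{v\in\F}v$. The family is closed under finite maxima, and $u$ is lower semicontinuous. Suppose that $\varphi\in\T$ touches $u$ from below at $x_0\in\Omega$ and $\I\varphi(x_0)<0$. Then $\varphi(x_0)<\overline u(x_0)$, since $\overline u$ is a viscosity supersolution. Choosing $\eps$ and then $s$ small, we make
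\[
\tilde\varphi=\varphi-\eps q(\cdot-x_0)+\eps s^2/2
\]
satisfy $\I\tilde\varphi<0$ and $\tilde\varphi<\overline u$ in $B_s(x_0)\subset\Omega$. Outside this ball $\tilde\varphi<u$. By compactness of $\bar\Omega\setminus B_s(x_0)$, some $v\in\F$ satisfies $v>\tilde\varphi$ outside the ball. Then $\max\{v,\tilde\varphi\}$ belongs to $\F$ and exceeds $u$ at $x_0$, a contradiction. Hence $u$ is a viscosity supersolution.

By Lemma \ref{lem:notions} and Theorem \ref{thm:int}, $u$ is continuous in $\Omega$. The barriers make it continuous in $\R^d$. By Dini's argument it is a uniform limit of members of $\F$, so it is a subsolution by Lemma \ref{lem:stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose first that $g$ has compact support. Define $\mathcal J_n\varphi=\I\varphi$ on $\{\dist(\cdot,\Omega^c)>2/n\}$ and $\mathcal J_n\varphi=-\Delta\varphi$ on the rest of $\R^d$. With standard mollifiers $\eta_n$ supported in $B_{1/n}$, set
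\[
\I_n\varphi(x)=\int\eta_n(x-y)\,\mathcal J_n[\varphi(\cdot+x-y)](y)\,dy .
\]
By (E2), $\mathcal J_n[\varphi(\cdot+\xi)](y)$ is continuous in $\xi$, and it is measurable in $y$. So the integral is well defined, and it is continuous in $x$ by dominated convergence.

Properness and (E1) are preserved by this averaging, and (E2) holds with $m_r^n=d+\eta_n*(m_r\mathbf 1_\Omega)$. By Minkowski's inequality, $\I_n$ is elliptic with constant $C\Lambda$. The functions $m_1^n$ are bounded and converge in $L^d(\Omega)$. Moreover $|\I_n0|\le\eta_n*(f\mathbf 1_\Omega)$, and $\I_n=-\Delta$ within distance $1/n$ of $\Omega^c$. Finally,
\[
|\I_n\varphi-\eta_n*\mathcal J_n\varphi|\le2m_1^n\sup_{|\xi|\le1/n}\|\varphi(\cdot+\xi)-\varphi\|_1 ,
\]
so $\I_n\varphi\to\I\varphi$ in $L^d_{\rm loc}(\Omega)$.

Theorem \ref{thm:perron} provides solutions $u_n$ for $\I_n$ with $u_n=g$ in $\Omega^c$. They are uniformly bounded by Corollary \ref{cor:max}. Fix a small $\beta>0$. For every $\eps>0$ there is $A$ with $|g(x)-g(y)|\le\eps+A|x-y|^\beta$, so the $u_n$ are equicontinuous by Theorem \ref{thm:glob}. A subsequence converges uniformly in $\R^d$, and by Lemma \ref{lem:stab} the limit $u$ is a solution.

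By Corollary \ref{cor:diff}, at almost every $x\in\Omega$ the function $u$ is twice differentiable and both test function inequalities hold. Fix such an $x$, let $\eps>0$, and write $q_x=q(\cdot-x)$. Gluing the Taylor polynomial of $u$ at $x$ to a mollification of $u$, we obtain $\varphi\in\T$ with $|u-\varphi|\le\eps q_x$. Then $\varphi\pm\eps q_x$ touch $u$ at $x$ from above and below. Hence both $0$ and $\I u(x)$ lie between $\I(\varphi+\eps q_x)(x)$ and $\I(\varphi-\eps q_x)(x)$. These two numbers differ by at most $C\eps m_1(x)$, so $\I u(x)=0$.

For general $g$, write $g=g_0+g_\infty$, where $g_0\in C_c(\R^d)$ and $g_\infty$ vanishes within distance $1$ of $\Omega$. The operator $\I(\cdot+g_\infty)$ has the form \eqref{eq} and satisfies (H), with $f+m_1\sup|g_\infty|$ in place of $f$. Solve its Dirichlet problem with data $g_0$, and add $g_\infty$. The resulting function $u$ satisfies (i), and $\pm u$ satisfy (N). By (i), almost every point is good on both sides, so $u$ is a generalized solution of \eqref{eq}. Interior regularity, (ii) and (iii) follow from Theorem \ref{thm:int}, Theorem \ref{thm:glob} and Lemma \ref{lem:notions} respectively.
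\end{proof}

\section{Optimality}

For Theorem \ref{main3} we place two families of small balls at every scale. Inside each ball, the compensator of the jumps acts as a drift towards the center. Most jumps then land at a center of the same family at the next larger scale, so the two families hardly communicate.

\begin{proof}[Proof of Theorem \ref{main3}]
Let $s_k=(5d)^{-k}$ and $\Omega=B_{s_1/2}$, and put
\[
P_k^+=\{\pm s_ke_i:1\le i\le d\},\qquad P_k^-=\{\pm2s_ke_i:1\le i\le d\}.
\]
The balls of generation $k\ge1$ are the $B_{s_k/2}(\bar x)$ with $\bar x\in P_k^+\cup P_k^-$. They lie in $\{s_k/2<|x|<5s_k/2\}$, and all the balls are pairwise disjoint. Those meeting $\Omega$ are the ones with $k\ge2$. If $|\xi|\le5s_k$, then $\xi$ is the barycenter of a probability measure $\pi_\xi^+$ on $P^+_{k-1}$, and of one, $\pi^-_\xi$, on $P^-_{k-1}$. Indeed, on a set $\{\pm te_i\}$ with $t\ge s_{k-1}$ we can use the weights $\frac1{2d}\pm\frac{\xi_i}{2t}$.

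Fix $V\in C_c^\infty(B_{1/2})$ with $V(y)=1-|y|^2$ in $B_{1/4}$ and $0\le V\le15/16$ elsewhere. Given $\eps_k\in(0,1]$ with $\sum\eps_k=\infty$, let $h_k=\prod_{j\le k}(1+\eps_j)^{-1}$. Define
\[
u(x)=\pm h_kV\big((x-\bar x)/s_k\big)\quad\text{in }B_{s_k/2}(\bar x),\ \bar x\in P_k^\pm,
\]
and $u=0$ elsewhere. This function is bounded, continuous, and smooth away from $0$.

Outside the balls we set $\mu(x,\cdot)=0$. Let $x\in B_{s_k/2}(\bar x)$ with $\bar x\in P_k^+$ and $k\ge2$, and write
\[
y=\frac{x-\bar x}{s_k},\qquad\varrho=(|y|^2+\eps_k^2)^{1/2},\qquad\xi=x+\frac{2d}{A}\,\frac{s_ky}{\varrho},
\]
where $A\ge4d$ is a dimensional constant. Let $\mu(x,\cdot)$ be the image under $x'\mapsto x'-x$ of the measure
\[
s_k^{-2}\Big(\frac A\varrho\,\pi_\xi^++\frac{S}{1+\eps_k+V(y)}\,\pi_x^-\Big),
\]
where
\[
S:=\Delta V(y)-\frac{2d\,y\cdot DV(y)}{\varrho^2}+\frac A\varrho\big(1+\eps_k-V(y)\big).
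\]
We check that $0\le S\le C$. For $|y|\le1/4$,
\[
S=-2d+4d|y|^2/\varrho^2+A(\eps_k+|y|^2)/\varrho .
\]
The second term is at least $2d$ if $|y|\ge\eps_k$, and the third is at least $2d$ if $|y|\le\eps_k$. Both are bounded. For $|y|\ge1/4$ we have $1/4\le\varrho\le2$, so $S$ is bounded and $S\ge-C+A/32$, with $C$ independent of $A$. This is nonnegative for large $A$.

All jumps have length at most $3s_{k-1}<1$, so they are fully compensated. Since $u=\pm(1+\eps_k)h_k$ on $P_{k-1}^\pm$, the definition of $S$ gives
\[
\Delta u(x)+I[x,u]=h_ks_k^{-2}(S-S)=0 .
\]
For $\bar x\in P_k^-$ we interchange $\pi^+$ and $\pi^-$. Thus the equation holds classically in $\Omega\setminus\{0\}$. No test function touches $u$ at $0$, because $u(s_ke_1)=-u(2s_ke_1)=h_k$ and $h_k/s_k\to\infty$. So $u$ is a viscosity solution in $\Omega$.

In a ball of generation $k$, the measure $\mu(x,\cdot)$ has mass at most $C/(s_k^2\varrho)$ and is supported in $\{|z|\le Cs_k\}$. Hence \eqref{size} holds with
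\[
m_r=d+C\varrho^{-1}\min\{1,r/s_k\}
\]
there, and with $m_r=d$ outside the balls. The contribution of generation $k$ to $\int(m_r-d)^d$ is at most $C\min\{s_k,r\}^d\log(2/\eps_k)$. Since $\varrho\ge|y|$, its contribution to $|\{m_r-d>t\}|$ is at most $C\min\{s_k,r\}^dt^{-d}$. A ball of radius $r$ meets at most two generations with $s_k\ge r$, and $\sum_{s_k<r}s_k^d\le Cr^d$.

For (i), take $\eps_k=\eps$ for all $k$. Then \eqref{mean} holds with $\Lambda^d=C\log(2/\eps)$. On the other hand, $u(0)=0$ and $u(s_ke_1)=s_k^{\beta_0}$ with $\beta_0=\log(1+\eps)/\log(5d)<\eps$. For (ii), take $\eps_k=1/k$. The weak $L^d$ bound holds, while $u(s_ke_1)=1/(k+1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main4}]
By symmetry $b^r_{ab}=0$, so we can take $m_r=d\Lambda_0+C'Wr^{2-\sigma}$. (We redefine $W$ and use the smallest admissible bound on the null set where $W=\infty$.) If $p\ge d$ and $2-\sigma\ge d/p$, H\"older's inequality gives \eqref{mean}, and Theorem \ref{main1} applies. In the remaining cases we construct uniformly bounded smooth solutions with no common modulus of continuity.

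Case 1: $p<d$. Choose $\gamma\in(0,1)$ with $\gamma>2-d/p$, and let $V=(1+|x|^\gamma)^{-1}$. As a function of $r=|x|$ it satisfies $V'<0$ and $1-\gamma\le rV''/|V'|\le1+\gamma$. Let $a(x)$ have radial eigenvalue $(d-1)/(1-\gamma)$ and tangential eigenvalues $rV''/((1-\gamma)|V'|)$, and let $a(0)=I$. Then $I\le a\le C'I$, and $\tr aD^2V=0$ away from $0$. Put
\[
V_\eps=V+\chi(\cdot/\eps)(1-V),\qquad v=V_\eps(\cdot/\delta),\qquad F=\tr a(\cdot/\delta)D^2v .
\]
Then $\|F\|_{L^p}\le C'\delta^{d/p-2}\eps^{\gamma-2+d/p}$, which is at most $1$ if $\eps$ is small in terms of $\delta$.

Let $u$ be smooth with $|u|\le2$, $u=v$ in $B_2$, $u=2$ for $3\le|x|\le6$, and $u=-2$ for $|x|\ge7$. For $x\in B_1$, we have $u(x+z)-u(x)\ge1$ if $4<|z|<5$, and $u(x+z)-u(x)\le-1$ if $8<|z|<9$. So a multiple of Lebesgue measure on one of these shells gives $I[x,u]=-F(x)$, with $W\le C'|F|$. Yet $u(0)=1$ and $u(\delta e_1)=1/2$, where $\delta$ is arbitrarily small.

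Case 2: $p<d/(2-\sigma)$. Choose $\gamma\in(0,1)$ with $(2-\sigma+\gamma)p<d$. Let $Y$ be homogeneous of degree $0$ and smooth away from $0$, with $|Y|\le1$, $Y=1$ on $B_2(\pm10e_1)$ and $Y=-1$ on $B_2(\pm10e_2)$. For $0<\eps<1$ put
\[
u(x)=\chi(x/50)\big(1-\chi(x/\eps)\big)(1+|x|^\gamma)Y(x).
\]
For $x\in B_1$ and $\varrho=|x|+\eps$, we have $|\Delta u(x)|\le C'\varrho^{-2}$ and $|u(x)|\le1+\varrho^\gamma$. Also
\[
u(x+z)\ge1+(8\varrho)^\gamma\ \text{ for }z\in B_\varrho(\pm10\varrho e_1),\qquad
u(x+z)\le-1-(8\varrho)^\gamma\ \text{ for }z\in B_\varrho(\pm10\varrho e_2).
\]
So a constant density at most $C'\varrho^{-2-\gamma-d}$ on one of these two symmetric sets gives $I[x,u]=-\Delta u(x)$. We can take $W=C'\varrho^{\sigma-2-\gamma}$, which is bounded in $L^p(B_1)$ uniformly in $\eps$. Yet $u(0)=0$ and $u(\eps e_1)\ge1$.
\end{proof}

\appendix
\section{Appendix}

We prove Lemmas \ref{lem:notions} and \ref{lem:contact}. We use Aleksandrov's theorem and the area formula in the following form \cite[Section 5.5]{AGS}. A convex function $w$ on an open convex set is twice differentiable on a Borel set $\Sigma$ of full measure, and
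\begin{equation}\label{area}
\int_E\zeta(Dw)\det D^2w\,dx=\int\zeta(p)\,\#\{x\in E:Dw(x)=p\}\,dp
\end{equation}
for all Borel sets $E\subset\Sigma$ and Borel functions $\zeta\ge0$.

\begin{lemma}\label{lem:hess}
Let $x$ be a good point for $u$, and let $\psi\in\T$ touch $u$ from below at $x$. If $X\ge0$ is a symmetric matrix with $(u-\psi)(x+z)\ge\frac12Xz\cdot z-o(|z|^2)$ as $z\to0$, then $\tr X\le\I\psi(x)$.
\end{lemma}

\begin{proof}
Take $x=0$ and $\eps>0$. For small $s$, the function $\phi=\psi-\eps q+\frac12\chi(z/s)Xz\cdot z$ touches $u$ from below at $0$. By (E1),
\[
0\le\I\phi(0)\le\I(\psi-\eps q)(0)-\tr X .
\]
Now let $\eps\to0$ and use (E2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:contact}]
At $x\in E$ we have $\psi-\varphi\le\Gamma\le u-\varphi$ near $x$, with equality at $x$. So for $p\in\partial\Gamma(x)$, the function $u-\varphi-p\cdot x$ has a local minimum there. Let $E'\subset E\cap\Sigma$ be a Borel set of good points with $|E\setminus E'|=0$, where $\Sigma$ is the set in \eqref{area} for $\Gamma$. By (N), the set $\partial\Gamma(E\setminus E')$ is null.

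For $x\in E'$, Lemma \ref{lem:hess} applies to $X=D^2(\Gamma+\varphi-\psi)(x)\ge0$. It gives $X\le\I\psi(x)I$, and hence $0\le D^2\Gamma(x)\le J(x)I$. The claim follows from \eqref{area}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:notions}]
Let $u$ be a viscosity supersolution. Fix $\varphi\in C^2(\R^d)$ and a ball $B$ with $\bar B\subset\Omega$, and put
\[
v=u-\varphi,\qquad w(p)=\max_{x\in\bar B}\big(p\cdot x-v(x)\big).
\]
Let $p$ belong to the set $\Sigma$ for $w$. The unique minimizer of $v-p\cdot x$ on $\bar B$ is $x=Dw(p)$. Suppose that $x\in B$ and that $D^2w(p)e=0$ for a unit vector $e$. For small $z$ and $t$,
\[
v(x+z)\ge(p+te)\cdot(x+z)-w(p+te)=v(x)+p\cdot z+t\,e\cdot z-o(t^2).
\]
As in \eqref{cut}, there is $\psi\in\T$ that touches $u$ from below at $x$ and equals $\varphi+v(x)+p\cdot(\cdot-x)$ near $x$. Taking $t=A\,e\cdot z$ and applying Lemma \ref{lem:hess}, we obtain $2A\le\I\psi(x)$ for every $A>0$. This is impossible.

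Therefore $\det D^2w>0$ on $\{p\in\Sigma:Dw(p)\in B\}$. By \eqref{area}, the set $\{p\in\Sigma:Dw(p)\in Z\}$ is null for each Borel null set $Z\subset B$. Using countably many balls, we obtain (N).

Conversely, let $u$ be a generalized supersolution, and let $\varphi\in\T$ touch $u$ from below at a point of $\Omega$, which we take to be $0$. Fix $\eps>0$ and put $\varphi_p=\varphi-\eps q+p\cdot\ell$. For small $p$, the function $u-\varphi_p$ attains its infimum $\gamma_p$ at some point $x_p$, and $x_p\to0$, $\gamma_p\to0$ as $p\to0$. By (N), the point $x_p$ is good for almost every small $p$. For these $p$ we have $\I(\varphi_p+\gamma_p)(x_p)\ge0$. Let $p\to0$ and then $\eps\to0$. By (E2), the local boundedness of $m_1$ and the continuity of $\I\varphi$, we conclude that $\I\varphi(0)\ge0$.
\end{proof}

\end{document}
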